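\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\theta=\vartheta
\let\rho=\varrho
\let\setminus=\smallsetminus
\def\alabel{\upshape({\itshape \alph*\,})}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\ccP{{\mathscr P}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Minimum positive degree conditions]{Minimum positive degree conditions for perfect matchings and tight Hamilton cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
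The minimum positive $d$-degree of a $k$-uniform hypergraph is the smallest degree of a $d$-set that lies in at least one edge.

For all $2\le d<k$ and all large $n$ divisible by $k$ we determine the exact minimum positive $d$-degree which forces a perfect matching in an $n$-vertex hypergraph without isolated vertices. Previously this was known for $d=k-1$. For tight Hamilton cycles we show that the threshold is $\big((1-1/k)^{k-d}+o(1)\big)\binom n{k-d}$ whenever $k\ge3(k-d)^{3/2}$. This range is best possible up to the constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=(V,E)$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices. We write $e\in\cH$ for $e\in E$. For $S\subseteq V$ the \emph{link} $N(S)$ consists of the sets $e\setminus S$ with $S\subseteq e\in\cH$, and $\deg(S)=|N(S)|$. The set $S$ is \emph{supported} if $\deg(S)\ge1$. The \emph{minimum $d$-degree} $\delta_d(\cH)$ is the least degree of a $d$-set, and the \emph{minimum positive $d$-degree} $\delta_d^+(\cH)$ is the least degree of a supported $d$-set. Throughout the paper we use the abbreviations
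\[
m=k-d\qquad\text{and}\qquad\rho=1-\frac1k\,.
\]

A \emph{perfect matching} is a set of edges which partitions $V$. The minimum $d$-degree that forces one was determined by R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} for $d=k-1$ and by Treglown and Zhao~\cite{TZ} for $d\ge k/2$. By work of Alon et al.~\cite{AFHRRS} and of Ferber and Jain~\cite{FJ}, the asymptotic answer for all $d$ follows from a conjecture of Feige on sums of independent random variables. This conjecture was recently proved by Fu et al.~\cite{Fu} and by Nie and Wei~\cite{NW} (see also~\cite{MS}).

\begin{theorem}\label{thm:ordinary}
For $1\le d<k$ and $\gamma>0$, every $k$-graph $\cH$ whose order $n$ is large and divisible by $k$ and which satisfies $\delta_d(\cH)\ge\big(\max\{1/2,\,1-\rho^m\}+\gamma\big)\binom nm$ has a perfect matching.\qed
\end{theorem}

For $d\ge2$ this theorem says nothing about a hypergraph in which even one pair of vertices lies in no edge. In particular, it never applies to multipartite hypergraphs or to the hypergraph of $k$-cliques of an incomplete graph. Positive degrees remove this restriction. They were introduced for $d=k-1$ by Balogh, Lemons, and Palmer~\cite{BLP}, and the Tur\'an problem for general $d$ was considered by Pikhurko~\cite{Pik}. When one looks for spanning structures, isolated vertices have to be excluded separately, and then $\delta_1^+=\delta_1$.

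Halfpap and Magnan~\cite{HM} found the positive $(k-1)$-degree threshold for perfect matchings exactly for $k=3$ and up to an additive constant in general. Mycroft and Z\'arate-Guer\'en~\cite{MZ1} then obtained the exact value.

\begin{theorem}\label{thm:MZ}
For $k\ge3$, every $k$-graph $\cH$ without isolated vertices whose order $n$ is large and divisible by $k$ and which satisfies $\delta^+_{k-1}(\cH)\ge\rho n-k+2$ has a perfect matching.\qed
\end{theorem}

For $2\le d\le k-2$ we know of no earlier threshold, even an asymptotic one. We solve the problem exactly for every $d\ge2$.

\begin{theorem}[Main result]\label{thm:main}
For all $2\le d<k$ there is an $n_0$ with the following property. If $\cH$ is a $k$-graph without isolated vertices on $n\ge n_0$ vertices, $k$ divides $n$, and
\[
\delta_d^+(\cH)>\max\left\{\binom{\rho n-d}{m},\ \binom{n-d}{m}-\binom{\rho n-d+1}{m}\right\},
\]
then $\cH$ has a perfect matching.
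\end{theorem}

The bound equals $(\theta+o(1))\binom nm$, where
\[
\theta=\max\{\rho^m,\,1-\rho^m\}\,.
\]
As $k\ge3$ and $k-1$ are coprime, $\rho^m\ne1/2$, and so $\theta>1/2$. We say that $(k,d)$ is of \emph{type~I} if $\rho^m>1/2$ and of \emph{type~II} otherwise. The types change at $d\approx(1-\ln2)k$. For type~I the threshold is strictly larger than the one in Theorem~\ref{thm:ordinary}, while for type~II it is attained by the usual space barrier. Theorem~\ref{thm:main} thus includes the exact ordinary threshold for type~II, but we claim no priority for that special case.

Two known constructions, the first of them from~\cite{HM}, show that the bound cannot be lowered.

\begin{fact}\label{fact:lb}
For large $n$ divisible by $k$, each of the two terms in Theorem~\ref{thm:main} is the minimum positive $d$-degree of an $n$-vertex $k$-graph with no isolated vertex and no perfect matching.
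\end{fact}

\begin{proof}
Let $\cH_1$ consist of the $k$-sets with at most one vertex in a fixed set $A$ of size $n/k+1$. Then $n/k$ edges cannot cover $A$. The supported $d$-sets of least degree have one vertex in $A$, and their degree is $\binom{\rho n-d}m$.

Let $\cH_2$ consist of the $k$-sets which meet a fixed set $A$ of size $n/k-1$. It has no $n/k$ disjoint edges. The $d$-sets of least degree avoid $A$, and their degree is $\binom{n-d}m-\binom{\rho n-d+1}m$.
\end{proof}

Our method also applies to cycles. A \emph{tight Hamilton cycle} is a cyclic ordering of $V$ in which any $k$ consecutive vertices form an edge. Illingworth et al.~\cite{ILMPS} conjectured that its positive $(k-1)$-degree threshold is about $\rho n$. This was confirmed asymptotically by Mycroft and Z\'arate-Guer\'en~\cite{MZ2} and exactly by Letzter and Ranganathan~\cite{LR}. We extend the asymptotic result to smaller $d$.

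\begin{theorem}\label{thm:cycle}
For all $2\le d<k$ and $\gamma>0$ there is an $n_0$ such that every $k$-graph $\cH$ without isolated vertices on $n\ge n_0$ vertices with
\[
\delta_d^+(\cH)\ge\left(\max\left\{\rho^m,\ 1-\frac1{3\sqrt m}\right\}+\gamma\right)\binom nm
\]
has a tight Hamilton cycle.
\end{theorem}

The second construction in the next fact is a simple case of one by Han and Zhao~\cite{HZ}.

\begin{fact}\label{fact:lbcycle}
There are $n$-vertex $k$-graphs with no isolated vertex and no tight Hamilton cycle whose minimum positive $d$-degree is at least $\big(\max\{\rho^m,1-1/\sqrt m\}-o(1)\big)\binom nm$.
\end{fact}

\begin{proof}
In a tight Hamilton cycle an edge contains on average $k|A|/n$ vertices of a given set $A$. Hence $\cH_1$, taken with $|A|=\lfloor n/k\rfloor+1$, gives the first term.

For the second term let $|A|=\lfloor n/2\rfloor$ and take all $k$-sets $e$ with $|e\cap A|\ne\lfloor k/2\rfloor$. Along a tight cycle $|e\cap A|$ changes by at most one in each step. So it is always at most $\lfloor k/2\rfloor-1$ or always at least $\lfloor k/2\rfloor+1$, and its average cannot be $k/2-o(1)$. The proportion of $m$-sets missing from any link is at most $2^{-m}\binom m{\lfloor m/2\rfloor}+o(1)\le1/\sqrt m+o(1)$.
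\end{proof}

Since $m/(2k)\le1-\rho^m\le m/k$, the relative threshold for tight Hamilton cycles equals $\rho^m$ for $k\ge3m^{3/2}$ and exceeds $\rho^m$ for $k<m^{3/2}/2$. For $k<3m^{3/2}$ we do not determine it in general, and only find its distance from $1$ up to a factor of $3$. Work on the ordinary threshold, which is a lower bound, can be found in~\cite{RRRSS,LS1,LWZZ}. We expect that the positive threshold is always the larger of $\rho^m$ and the ordinary one.

\section{Proof of the main result}

From now on $k>d\ge2$ are fixed and $n$ is large. The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend on $k$ only.

\subsection{Outline of the proof}

We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. Because $\theta>1/2$, the hypergraph $\cH$ contains a small set $U$ which can be matched together with any very small set of suitable size (Lemma~\ref{lem:absorb}). It therefore suffices to match almost all vertices of $\cH-U$. The Almost-cover Lemma (Lemma~\ref{lem:almost}) achieves this unless $\cH$ resembles $\cH_1$ or $\cH_2$. The remaining hypergraphs are treated by the Extremal Lemma (Lemma~\ref{lem:extremal}), which is the only place where the exact degree bound is used.

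The main step is the Almost-cover Lemma. If there is no perfect fractional matching, then duality provides a weighting of the vertices in which all edges are heavy. For ordinary degrees one now inspects the link of the $d$ lightest vertices, but in our setting this set need not be supported. We take instead the lightest \emph{supported} $d$-set through the lightest vertex. Its link contains no vertex below a certain weight. If there are many such vertices, then the link has density at most about $\rho^m$. Otherwise little weight is left above that level, and Feige's inequality bounds the density by about $1-\rho^m$.

\subsection{Auxiliary lemmas}

For a supported set $S$ let $\Gamma(S)$ be the set of vertices $v\notin S$ for which $S\cup\{v\}$ is supported.

\begin{fact}\label{fact:ext}
Let $S$ be a supported set with $|S|\le d$ in an $n$-vertex $k$-graph $\cH$.
\begin{enumerate}[label=\alabel]
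\item\label{ext:a} If $\delta_d^+(\cH)>\binom{t-1}m$, then $|\Gamma(S)|\ge t+d-|S|$.
\item\label{ext:b} If $\delta_d^+(\cH)\ge\delta\binom nm$, then $|\Gamma(S)|\ge\delta n$.
\item\label{ext:c} If $\delta_d^+(\cH)\ge\frac12\binom nm$ and $|B|\ge3n/5$, then there are $\Omega(n^{d-|S|})$ supported $d$-sets $D\supseteq S$ with $D\setminus S\subseteq B$. In particular, every non-isolated vertex has degree $\Omega(n^{k-1})$.
\end{enumerate}
\end{fact}

\begin{proof}
Fix a supported $d$-set $D\supseteq S$. Then $\Gamma(S)$ contains the disjoint sets $D\setminus S$ and $\Gamma(D)$, and
\[
\deg(D)\le\binom{|\Gamma(D)|}m\le\left(\frac{|\Gamma(D)|}n\right)^m\binom nm\,.
\]
This gives \ref{ext:a} and \ref{ext:b}. For \ref{ext:c} we add vertices of $B$ one at a time. By \ref{ext:b} there are at least $n/10$ choices in each step.
\end{proof}

The absorbers in the next proof are of the kind used in~\cite{HPS,LM}.

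\begin{lemma}[Absorbing lemma]\label{lem:absorb}
For all $\alpha,\gamma>0$ there is a $\beta>0$ such that the following holds for large $n$. Every $n$-vertex $k$-graph $\cH$ without isolated vertices and with $\delta_d^+(\cH)\ge(1/2+\gamma)\binom nm$ has a set $U$ of at most $\alpha n$ vertices such that $\cH[U\cup W]$ has a perfect matching whenever $W\subseteq V\setminus U$, $|W|\le\beta n$, and $k$ divides $|W|$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be distinct vertices. We choose $x_1,\dots,x_{d-1}$ in turn so that both $\{u,x_1,\dots,x_i\}$ and $\{v,x_1,\dots,x_i\}$ are supported for every $i$. By Fact~\ref{fact:ext}\ref{ext:b} there are at least $2\gamma n$ choices each time. The links of the two resulting $d$-sets share at least $2\gamma\binom nm$ members. Hence $|N(u)\cap N(v)|=\Omega(\gamma^dn^{k-1})$.

A set $Q$ of $k^2$ vertices \emph{absorbs} a $k$-set $T=\{t_1,\dots,t_k\}$ disjoint from it if both $\cH[Q]$ and $\cH[Q\cup T]$ have perfect matchings. Take an edge $e=\{v_1,\dots,v_k\}$ avoiding $T$ and pairwise disjoint sets $T_i\in N(t_i)\cap N(v_i)$ avoiding $T\cup e$. The edges $T_i\cup\{v_i\}$ match $Q=e\cup T_1\cup\dots\cup T_k$, while $e$ and the edges $T_i\cup\{t_i\}$ match $Q\cup T$. Thus every $T$ is absorbed by at least $cn^{k^2}$ sets, where $c=c(k,\gamma)>0$.

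Let $a=\min\{\alpha,c\}/(16k^2)$ and select each $k^2$-set independently with probability $an^{1-k^2}$. By the inequalities of Chernoff and Markov there is an outcome in which
\begin{itemize}
\item at most $2an$ sets are selected,
\item every $T$ is absorbed by at least $can/2$ selected sets, and
\item at most $2k^2a^2n$ pairs of selected sets intersect.
\end{itemize}
Discard both members of each intersecting pair and all selected sets without a perfect matching. Let $U$ be the union of the remaining sets. Each $T$ is still absorbed by at least $can/4$ of them. With $\beta=ca/4$ we can therefore split $W$ into $k$-sets and assign distinct absorbing sets to these.
\end{proof}

\begin{definition}
An $n$-vertex $k$-graph is \emph{$\xi$-extremal} if it has a vertex set $A$ with $\big||A|-n/k\big|\le\xi n$ such that
\begin{itemize}
\item for $(k,d)$ of type~I, at most $\xi n^k$ edges have two or more vertices in $A$,
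\item for $(k,d)$ of type~II, at most $\xi n^k$ edges have no vertex in $A$.
\end{itemize}
\end{definition}

The following two lemmas are proved in Sections~\ref{sec:almost} and~\ref{sec:extremal}.

\begin{lemma}[Almost-cover lemma]\label{lem:almost}
For every $\xi>0$ there is an $\alpha>0$ such that the following holds for all $\beta>0$ and large $n$. Let $\cH$ be an $n$-vertex $k$-graph without isolated vertices which satisfies $\delta_d^+(\cH)\ge(\theta-\alpha)\binom nm$ and is not $\xi$-extremal. Then for every set $U$ of at most $\alpha n$ vertices, some matching of $\cH-U$ covers all but at most $\beta n$ vertices of $\cH-U$.
\end{lemma}

\begin{lemma}[Extremal lemma]\label{lem:extremal}
There is a $\xi>0$ such that, for large $n$, every $\xi$-extremal $k$-graph satisfying the assumptions of Theorem~\ref{thm:main} has a perfect matching.
\end{lemma}

\subsection{Proof of the main theorem}

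\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi$ from Lemma~\ref{lem:extremal} and then $\alpha$ from Lemma~\ref{lem:almost}. Let $\beta$ be given by Lemma~\ref{lem:absorb} for this $\alpha$ and $\gamma=(\theta-1/2)/2$. We may assume that $\cH$ is not $\xi$-extremal. Since $\delta_d^+(\cH)\ge(\theta-o(1))\binom nm$, Lemma~\ref{lem:absorb} provides a set $U$, and the case $W=\emptyset$ shows that $k$ divides $|U|$. Lemma~\ref{lem:almost} gives a matching of $\cH-U$ whose set $W$ of uncovered vertices has size at most $\beta n$. As $k$ divides $|W|$, there is a perfect matching of $\cH[U\cup W]$, and the two matchings together cover $V$.
\end{proof}

\section{Proof of the Almost-cover Lemma}\label{sec:almost}

\subsection{Feige's inequality and its stability}

We use the following result from~\cite{Fu,NW}.

\begin{theorem}\label{thm:feige}
If $X_1,\dots,X_m$ are independent non-negative random variables with expectation $1$, then $\PP(X_1+\dots+X_m<m+1)\ge\big(\frac m{m+1}\big)^m$.\qed
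\end{theorem}

\begin{proposition}\label{prop:feige}
Let $Z_1,\dots,Z_m$ be independent random variables with values in $[0,1]$ and with $\EE Z_i\le1/(m+1)$. Then $\PP(Z_1+\dots+Z_m<1)\ge\prod_i(1-\EE Z_i)$.
\end{proposition}

\begin{proof}
Define $t_i\in[0,1)$ by $(1-t_i)(1-\EE Z_i)=m/(m+1)$. Independently for each $i$, let $Z_i'=1$ with probability $t_i$ and $Z_i'=Z_i$ otherwise. Then $\EE Z_i'=1/(m+1)$, and Theorem~\ref{thm:feige} applied to the variables $(m+1)Z_i'$ yields
\[
\PP\Big(\sum_iZ_i<1\Big)\prod_i(1-t_i)=\PP\Big(\sum_iZ_i'<1\Big)\ge\prod_i(1-t_i)(1-\EE Z_i)\,.\qedhere
\]
\end{proof}

Since $d\ge2$, we have $1/k<1/(m+1)$. This gap lets us identify the case of equality.

\begin{proposition}\label{prop:stable}
For every $\xi>0$ there is an $\eps>0$ with the following property. If $Z_1,\dots,Z_m$ are independent copies of a $[0,1]$-valued random variable $Z$ with $\EE Z\le1/k$ and $\PP(\sum_iZ_i\ge1)\ge1-\rho^m-\eps$, then $\PP\big(Z<\frac1{2k}\big)\ge\rho-\xi$.
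\end{proposition}

\begin{proof}
Suppose not, and let $\nu$ be a weak limit of a sequence of counterexamples with $\eps\to0$. The set $\{\sum_iz_i\ge1\}$ is closed and $[0,\frac1{2k})$ is open in $[0,1]$. Hence $\nu$ has mean at most $1/k$, it satisfies $\PP(\sum_iZ_i\ge1)\ge1-\rho^m$, and $\nu(\{0\})\le\rho-\xi$. We reach a contradiction by showing that $\nu$ is concentrated on $\{0,1\}$.

For independent variables $Z_i$ with laws $\nu_i$ put
\[
\Phi(\nu_1,\dots,\nu_m)=\PP\Big(\sum_iZ_i<1\Big)-\prod_i(1-\EE Z_i)\,.
\]
This function is affine in each argument. By Proposition~\ref{prop:feige} it is non-negative when all means are at most $1/(m+1)$. It follows that $\Phi(\nu,\dots,\nu)=0$.

Let $\nu'$ be $\nu$ conditioned on $[0,1/k]$, an interval of positive measure. For small $\lambda>0$ we can write $\nu=\lambda\nu'+(1-\lambda)\nu''$, where $\nu''$ is a probability measure with mean at most $1/(m+1)$. Expanding $\Phi(\nu,\dots,\nu)$ shows that $\Phi$ vanishes on all of $\{\nu',\nu''\}^m$. A sum of $m$ variables with law $\nu'$ is at most $m/k<1$, so $\Phi(\nu',\dots,\nu')=0$ forces $\nu'$ to be the point mass at $0$. Now $\Phi(\nu',\dots,\nu',\nu'')=0$ says that the mean of $\nu''$ equals $\nu''(\{1\})$. Thus $\nu''$ is concentrated on $\{0,1\}$, and so is $\nu$.
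\end{proof}

\subsection{Fractional matchings}

A \emph{perfect fractional matching} gives non-negative weights to the edges such that the weights at every vertex sum to $1$. For a function $y$ on $V$ we write $y(S)=\sum_{v\in S}y(v)$ and $\bar y=y(V)/n$. The next proposition is stated for a subhypergraph $\cF$ because we need this form in Section~\ref{sec:cycle}.

\begin{proposition}\label{prop:light}
Let $\cH$ be a $k$-graph without isolated vertices, and let $\cF\subseteq\cH$ be a $k$-graph on the same vertex set with no perfect fractional matching. Then there are $y\colon V\to[0,1]$, $\mu\in[0,1]$, and a $d$-set $D$ supported in $\cH$ such that, with
\[
P=\{v\colon y(v)\ge\mu\}\,,\qquad p=|P|/n\,,\qquad\tau=1-(k-1)\mu\,,
\]
the following holds.
\begin{enumerate}[label=\alabel]
\item\label{light:a} We have $y(e)\ge1$ for all $e\in\cF$, and $p\mu\le\bar y<1/k$.
\item\label{light:b} We have $\deg_\cH(D)\le p^m\binom nm$.
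\item\label{light:c} If $\tau>0$, then the function $z=\min\{1,\max\{0,y-\mu\}/\tau\}$ satisfies $z(f)\ge1$ for all $f\in N_\cF(D)$, and $\bar z<\frac1k-\frac{(p-\rho)\mu}\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Farkas' lemma there is a function $x\colon V\to\mathbb R$ with $x(V)<0$ and $x(e)\ge0$ for all $e\in\cF$. We scale it so that its minimum is $-1/k$, attained at $v_0$, and put $y=\min\{1,x+1/k\}$. Then $y(v_0)=0$, and \ref{light:a} holds for any choice of $\mu$.

Among the $d$-sets which contain $v_0$ and are supported in $\cH$, let $D$ minimise $y(D)$. Let $u$ be a vertex of largest weight in $D\setminus\{v_0\}$ and set $\mu=y(u)$. For every $v\in\Gamma(D)$ the set $(D\setminus\{u\})\cup\{v\}$ is supported and contains $v_0$, so $y(v)\ge\mu$. Hence $\Gamma(D)\subseteq P$, which implies \ref{light:b}.

As $y(D)\le(d-1)\mu$, every $f\in N_\cF(D)$ satisfies
\[
\sum_{v\in f}(y(v)-\mu)\ge1-(d-1)\mu-m\mu=\tau\,.
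\]
All terms of this sum are non-negative, and so $z(f)\ge1$ if $\tau>0$. Finally,
\begin{equation}\label{eq:excess}
\frac1n\sum_{v\in P}(y(v)-\mu)\le\bar y-p\mu<\frac1k-p\mu=\frac\tau k-(p-\rho)\mu\,.
\end{equation}
Dividing by $\tau$ gives the bound on $\bar z$.
\end{proof}

In the situation of \ref{light:c} let $q$ be the proportion of tuples in $V^m$ whose entries form a member of $N_\cF(D)$. Let $Z_1,\dots,Z_m$ be the values of $z$ at independent uniformly random vertices. If $\bar z\le1/(m+1)$, then Proposition~\ref{prop:feige} gives
\begin{equation}\label{eq:q}
q\le\PP\Big(\sum_iZ_i\ge1\Big)\le1-(1-\bar z)^m\,.
\end{equation}

\begin{proposition}\label{prop:frac}
For every $\xi>0$ there is an $\eps>0$ such that the following holds for large $n$. If an $n$-vertex $k$-graph $\cH$ without isolated vertices satisfies $\delta_d^+(\cH)\ge(\theta-\eps)\binom nm$ and has no perfect fractional matching, then it is $\xi$-extremal.
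\end{proposition}

\begin{proof}
Choose $\eta$ small in terms of $\xi$ and $k$, and then $\eps$ small in terms of $\eta$. We apply Proposition~\ref{prop:light} with $\cF=\cH$. The degree condition yields $p^m\ge\theta-\eps$ and $q\ge\theta-2\eps$.

\smallskip\noindent\emph{Type~I.}
Here $\theta=\rho^m>1/2$. If $p<\rho$, then $\eps\ge\rho^m-p^m\ge(\rho-p)\rho^{m-1}$. Hence $p\ge\rho-2\eps$ in any case. If $\tau>\eta$, then $\bar z<1/k+2\eps/\eta\le1/(m+1)$, and \eqref{eq:q} gives
\[
\rho^m-2\eps\le1-\rho^m+2m\eps/\eta\,,
\]
which is false. Thus $\tau\le\eta$. From $p\mu<1/k$ we now obtain
\[
p<\frac\rho{1-\tau}\le\rho+2\eta\qquad\text{and}\qquad(k-2)\mu<\frac{k-2}{k(\rho-2\eps)}<1-\frac1k\,.
\]
So $A=V\setminus P$ has size within $2\eta n$ of $n/k$.

The function $y-\mu\mathbf 1_P$ is non-negative, and by \eqref{eq:excess} its mean is less than $\eta$. Hence it is at least $1/k^2$ on at most $k^2\eta n$ vertices. A $k$-set which avoids these vertices and has two or more vertices in $A$ has weight less than $(k-2)\mu+1/k<1$, and so it is not an edge. Therefore at most $k^2\eta n^k\le\xi n^k$ edges have two or more vertices in $A$.

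\smallskip\noindent\emph{Type~II.}
Here $\theta=1-\rho^m>\rho^m$, so $p\ge\rho+c$ for some $c=c(k)>0$. Consequently $\mu<1/(kp)<1/(k-1)$, which gives $0<\tau\le1$ and $\bar z<1/k-c\mu$. By \eqref{eq:q},
\[
1-\rho^m-2\eps\le\PP\Big(\sum_iZ_i\ge1\Big)\le1-(\rho+c\mu)^m\,.
\]
It follows that $\mu\le\frac1{2k}$. Moreover, Proposition~\ref{prop:stable} shows that $z(v)<\frac1{2k}$ for at least $(\rho-\xi)n$ vertices $v$. These vertices satisfy $y(v)\le\mu+z(v)<1/k$, and hence they span no edge. We let $A$ be the complement of a set of $\lceil(\rho-\xi)n\rceil$ of them.
\end{proof}

\subsection{From fractional to integral matchings}

For a fractional matching $w$ and distinct vertices $u,v$ let $w_{uv}$ be the total weight of the edges containing both. We use Kahn's version~\cite{Kahn} of the theorem of Frankl, R\"odl, and Pippenger.

\begin{theorem}\label{thm:kahn}
For all $k$ and $\beta>0$ there is a $\kappa>0$ such that every $k$-graph with a perfect fractional matching $w$ satisfying $w_{uv}\le\kappa$ for all $u\ne v$ has a matching which covers at least a $(1-\beta)$-fraction of its vertices.\qed
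\end{theorem}

The device of minimising the largest $w_{uv}$ is taken from~\cite{MZ1}.

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Let $\eps$ be given by Proposition~\ref{prop:frac} for $\xi/2$, and let $\alpha$ be small in terms of $\eps$, $\xi$, and $k$. For given $\beta$ take $\kappa$ from Theorem~\ref{thm:kahn}.

Let $J$ be any graph on $V\setminus U$ with maximum degree at most $k/\kappa$. Let $\cH_J$ arise from $\cH-U$ by deleting all edges which contain an edge of $J$. A $d$-set supported in $\cH_J$ avoids $U$ and contains no edge of $J$. It therefore loses at most $(\alpha+o(1))n^m$ of its edges when we pass from $\cH$ to $\cH_J$. Likewise, a vertex outside $U$ loses at most $(\alpha+o(1))n^{k-1}$ edges, so by Fact~\ref{fact:ext}\ref{ext:c} it does not become isolated. In total at most $(\alpha+o(1))n^k$ edges are lost, and hence $\cH_J$ is not $(\xi/2)$-extremal. By Proposition~\ref{prop:frac} every such $\cH_J$ has a perfect fractional matching.

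In particular $\cH-U$ has one. We choose such a matching $w$ for which $M=\max w_{uv}$ is minimal. Suppose that $M>\kappa$, and let $J$ consist of the pairs with $w_{uv}=M$. Since $\sum_{v\ne u}w_{uv}=k-1$ for every $u$, the graph $J$ has maximum degree at most $k/\kappa$. Let $w'$ be a perfect fractional matching of $\cH_J$. For small $\lambda>0$ all pairs have weight less than $M$ in $(1-\lambda)w+\lambda w'$, a contradiction. Hence $M\le\kappa$ and Theorem~\ref{thm:kahn} applies.
\end{proof}

\section{Proof of the Extremal Lemma}\label{sec:extremal}

Let $\xi$ be small in terms of $k$, and let $\cH$ be as in Lemma~\ref{lem:extremal}. After moving at most $\xi n$ vertices we have a partition $V=A_0\cup B_0$ with $|A_0|=n/k$ such that at most $2\xi n^k$ edges have two or more vertices in $A_0$ (type~I) or no vertex in $A_0$ (type~II).

\subsection{Completing a balanced matching}

A $k$-set is \emph{missing} if it has exactly one vertex in $A_0$ and is not an edge. A vertex is \emph{bad} if it lies in more than $\xi^{1/4}n^{k-1}$ missing sets. For both types we will show that there are $O(\sqrt\xi)n^k$ missing sets, and hence $O(\xi^{1/4})n$ bad vertices. We then finish with the following claim.

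\begin{claim}\label{claim:finish}
Let $A\subseteq V$, and let $\cM$ be a matching which covers at most $n/2$ vertices, among them all bad vertices and all of $A\mathbin\triangle A_0$. If
\[
\sum_{e\in\cM}\big(|e\cap A|-1\big)=|A|-\frac nk\,,
\]
then $\cH$ has a perfect matching.
\end{claim}

\begin{proof}
Put $r=n/k-|\cM|\ge n/(2k)$. The matching leaves $r$ vertices of $A_0$ and $(k-1)r$ vertices of $B_0$ uncovered. Split the latter into $k-1$ classes of size $r$. In the resulting $k$-partite $k$-graph every vertex has degree at least $r^{k-1}-\xi^{1/4}n^{k-1}\ge(1-1/k)r^{k-1}$. By a theorem of Daykin and H\"aggkvist~\cite{DH}, this degree guarantees a perfect matching in a $k$-partite $k$-graph with classes of size $r$.
\end{proof}

\subsection{Pairs of type I}

This case follows the argument for $d=k-1$ in~\cite{MZ1}. Since $\delta_d^+(\cH)>\binom{\rho n-d}m$, Fact~\ref{fact:ext}\ref{ext:a} gives
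\begin{equation}\label{eq:shadow}
|\Gamma(S)|\ge\rho n+1-|S|\quad\text{for all supported $S$ with $|S|\le d$.}
\end{equation}
We extend a vertex $v$ first to a supported $d$-set and then to an edge. This shows that $\deg(v)\ge\binom{\rho n}{k-1}-O(n^{k-2})$. Summing over $v\in A_0$, we see that there are $O(\xi)n^k$ missing sets.

Let $Y$ be the set of bad vertices in $B_0$, and put $A=A_0\cup Y$ and $B=B_0\setminus Y$. By \eqref{eq:shadow} the graph of supported pairs inside $A$ has minimum degree at least $\rho n-|B|=|Y|$. It has at least $2|Y|$ vertices, and so it contains $|Y|$ disjoint edges.

Consider these $|Y|$ pairs together with the singletons formed by the bad vertices outside them. These are $O(\xi^{1/4})n$ disjoint supported subsets of $A$. We extend them one after another to disjoint edges, using only vertices of $B$. Suppose that $S$ is next, and let $B'$ be the unused part of $B$, so that $|B'|\ge(\rho-O(\xi^{1/4}))n$. By Fact~\ref{fact:ext}\ref{ext:c} there is a supported $d$-set $D\supseteq S$ with $D\setminus S\subseteq B'$. Both $N(D)$ and $\binom{B'}m$ have at least $(\rho^m-O(\xi^{1/4}))\binom nm$ members. As $\rho^m>1/2$, they have a common member, which gives the required edge.

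In the resulting matching $|Y|=|A|-n/k$ edges have two vertices in $A$ and all others have one. Hence Claim~\ref{claim:finish} applies.

\subsection{Pairs of type II}

Now $\rho^m<1/2$, and in particular $m\ge2$. We first show that almost all $d$-subsets of $B_0$ are supported.

\begin{claim}\label{claim:dense}
All but $O(\sqrt\xi)n^k$ of the $k$-sets with one or two vertices in $A_0$ are edges.
\end{claim}

\begin{proof}
Call a supported $d$-set $D\subseteq B_0$ \emph{typical} if it lies in at most $\sqrt\xi n^m$ edges of $\cH[B_0]$. Only $O(\sqrt\xi)n^d$ supported $d$-subsets of $B_0$ are not typical. The number of $m$-sets meeting $A_0$ differs from our lower bound on $\delta_d^+(\cH)$ by $O(n^{m-1})$. So for typical $D$ all but $2\sqrt\xi n^m$ of these $m$-sets belong to $N(D)$. Since $m\ge2$, every vertex of $B_0$ lies in $\Omega(n^{m-1})$ such $m$-sets. Hence
\begin{equation}\label{eq:typical}
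|B_0\setminus\Gamma(D)|=O(\sqrt\xi)n\quad\text{for typical $D$.}
\end{equation}

We show by induction on $j\le d$ that $B_0$ has only $O(\sqrt\xi)n^j$ unsupported $j$-subsets. For $j=1$ there are none. Assume the statement for some $j<d$. By Fact~\ref{fact:ext}\ref{ext:c} each supported $j$-subset of $B_0$ lies in $\Omega(n^{d-j})$ supported $d$-subsets of $B_0$. So all but $O(\sqrt\xi)n^j$ of the $j$-subsets of $B_0$ lie in a typical set. By \eqref{eq:typical} each of these has only $O(\sqrt\xi)n$ unsupported extensions by one vertex of $B_0$. This proves the statement for $j+1$.

Thus all but $O(\sqrt\xi)n^d$ of the $d$-subsets of $B_0$ are typical. The claim follows, because a $k$-set with one or two vertices in $A_0$ has at least $k-2\ge d$ vertices in $B_0$.
\end{proof}

Put $\eta=\xi^{1/12}$, so that there are $O(\eta^3)n$ bad vertices. Let $B_1$ consist of $B_0$ and the bad vertices of $A_0$. Then $\cH[B_1]$ has $O(\eta^3)n^k$ edges. Hence the set $R$ of vertices with degree at least $\eta n^{k-1}$ in $\cH[B_1]$ has size $O(\eta^2)n$. We set
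\[
B=B_1\setminus R\,,\qquad A=V\setminus B\,,\qquad t=\frac nk-|A|\,.
\]
Every vertex of $A\mathbin\triangle A_0$ is bad or lies in $R$, and so $|A\mathbin\triangle A_0|$ and $|t|$ are $O(\eta^2)n$.

We first find a matching $\cM_0$ with $|t|$ edges and $\sum_{e\in\cM_0}(|e\cap A|-1)=-t$. If $t\le0$, then Claim~\ref{claim:dense} allows us to choose greedily $-t$ disjoint edges with exactly two vertices in $A$.

Suppose that $t\ge1$. We need $t$ disjoint edges in $\cH[B]$, and we argue in the manner of Bollob\'as, Daykin, and Erd\H os~\cite{BDE}. As $|B|=\rho n+t$, the degree in $\cH[B]$ of any supported $d$-set $D\subseteq B$ is strictly larger than
\[
\binom{\rho n-d+t}m-\binom{\rho n-d+1}m\ge(t-1)\binom{\rho n-d+1}{m-1}\,.
\]
By Fact~\ref{fact:ext}\ref{ext:c} there are $\Omega(n^d)$ such sets $D$. Hence $\cH[B]$ has an edge, which settles the case $t=1$. For $t\ge2$ it has $\Omega(tn^{k-1})$ edges and maximum degree less than $\eta n^{k-1}$. So any maximal matching of $\cH[B]$ has $\Omega(t/\eta)\ge t$ edges.

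Next we show that every vertex $v$ which is bad or belongs to $R$ lies in at least $\eta n^{k-1}/2$ edges with exactly one vertex in $A$. For $v\in R$ this is clear, since only $O(\eta^2)n^{k-1}$ of the edges of $\cH[B_1]$ at $v$ contain another vertex of $R$. Otherwise $v\in B$, and $v$ lies in $\Omega(n^{d-1})$ supported $d$-subsets $D$ of $B$. Each of them has degree at least $(1-\rho^m-o(1))\binom nm$, whereas the number of $m$-sets with two or more vertices in $A$ is
\[
\Big(1-\rho^m-\frac mk\rho^{m-1}+O(\eta^2)\Big)\binom nm\,.
\]
Hence $v$ lies in $\Omega(n^{k-1})$ edges with at most one vertex in $A$. Fewer than $\eta n^{k-1}$ of them are contained in $B$, and the assertion follows.

We can now extend $\cM_0$ greedily by edges with exactly one vertex in $A$ until all bad vertices and all of $R$ are covered. Indeed, only $O(\eta^2)n$ vertices are ever used, and these block $O(\eta^2)n^{k-1}$ edges at any other vertex. The final matching satisfies the assumptions of Claim~\ref{claim:finish}. This completes the proof of Lemma~\ref{lem:extremal}.\qed

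\section{Proof of the theorem on tight Hamilton cycles}\label{sec:cycle}

\subsection{Hamilton frameworks}

Two edges of a $k$-graph are \emph{adjacent} if they share $k-1$ vertices. This defines \emph{tight connectivity} and \emph{tight components}. A \emph{closed walk} is a cyclic sequence of vertices, with repetitions allowed, in which any $k$ consecutive terms form an edge. The following theorem is due to Lang and Sanhueza-Matamala~\cite{LS2}.

\begin{theorem}\label{thm:framework}
Let $s$ be large in terms of $k$, and let $n$ be large in terms of $s$. Let $\ccP$ be a family of $s$-vertex $k$-graphs, and suppose that each $\cG\in\ccP$ is assigned a spanning subhypergraph $\cF(\cG)$ such that
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F1} $\cF(\cG)$ is a tight component of $\cG$,
\item\label{F2} $\cF(\cG)$ has a perfect fractional matching,
\item\label{F3} $\cF(\cG)$ contains a closed walk of length $1$ modulo $k$, and
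\item\label{F4} $\cF(\cG)\cup\cF(\cG')$ is tightly connected whenever $\cG,\cG'\in\ccP$ arise from the same $(s+1)$-vertex $k$-graph by deleting different vertices.
\end{enumerate}
Let $\cH$ be an $n$-vertex $k$-graph in which every set of $2k$ vertices lies in at least $(1-s^{-2})\binom{n-2k}{s-2k}$ sets $S$ with $\cH[S]\in\ccP$. Then $\cH$ has a tight Hamilton cycle.\qed
\end{theorem}

As in~\cite{RRRSS,LS1}, we assemble $\cF(\cG)$ from large components of links.

\subsection{Large components in links}

We call two tuples of the same length \emph{adjacent} if they differ in exactly one coordinate. In this way every set of tuples becomes a graph. The \emph{density} of $X\subseteq V^m$ is $|X|/|V|^m$. The next proposition is a simple form of the vertex isoperimetric inequality for Hamming graphs, which was studied by Harper~\cite{Harper}. A related inductive argument appears in~\cite{CEK}.

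\begin{proposition}\label{prop:iso}
Let $X,Y\subseteq V^m$ be disjoint sets of densities $x$ and $y$ such that no member of $X$ is adjacent to a member of $Y$. Then $xy\le K_m(1-x-y)$, where $K_m=\sqrt{(m-1)/8}$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=1$ one of the two sets is empty. Let $m\ge2$ and $\nu=1-x-y$. For $v\in V$ let $X_v,Y_v\subseteq V^{m-1}$ be the slices with last coordinate $v$, and let $x_v,y_v$ be their densities. Put $a=\max_vx_v-x$ and $b=\max_vy_v-y$. Since $X_u\cap Y_v=\emptyset$ for all $u$ and $v$, we have $a+b\le\nu$. Averaging over $v$ gives
\[
0\le\EE\big[(x+a-x_v)(y+b-y_v)\big]=ab+\EE[x_vy_v]-xy\,.
\]
The induction hypothesis now yields $xy\le(K_{m-1}+\nu/4)\nu$. If $\nu\le1/(4K_m)$, this is enough, because
\[
K_m-K_{m-1}=\frac1{8(K_m+K_{m-1})}\ge\frac1{16K_m}\,.
\]
Otherwise $xy\le1/4\le K_m\nu$.
\end{proof}

Put $\lambda=0.6$ if $m\le2$ and $\lambda=0.64$ if $m\ge3$. Note that
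\begin{equation}\label{eq:lambda}
\lambda>1-\rho^m\,,
\end{equation}
since $\rho^m>1/2$ for $m\le2$ and $\rho^m>1/e$ in general.

\begin{proposition}\label{prop:giant}
Every set $L\subseteq V^m$ of density at least $1-1/(3\sqrt m)$ has a component of density greater than $\lambda$.
\end{proposition}

\begin{proof}
Put $\nu=1/(3\sqrt m)$. Let $X$ be a union of components of $L$, and let $x$ be its density. Proposition~\ref{prop:iso} with $Y=L\setminus X$ gives
\[
x(1-\nu-x)\le K_m\nu\,.
\]
For $m=1$, $m=2$, $m=3$, and $m\ge4$ the right-hand side is at most $0$, $0.084$, $0.097$, and $0.118$, respectively. At both $x=1/4$ and $x=\lambda$ the left-hand side exceeds $0.03$, $0.098$, $0.107$, and $0.123$ in these four cases. By concavity $x\notin[1/4,\lambda]$.

If all components had density below $1/4$, then some union of them would have density in $[1/4,1/2)$. So one component has density at least $1/4$, and hence greater than $\lambda$.
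\end{proof}

\subsection{Construction of the framework}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Put $\delta=\max\{\rho^m,1-1/(3\sqrt m)\}\ge2/3$, and let $s$ be large in terms of $k$ and $\gamma$. Let $\ccP$ be the family of $s$-vertex $k$-graphs $\cG$ without isolated vertices and with $\delta_d^+(\cG)\ge(\delta+\gamma/2)\binom sm$.

We first check that $\cH$ satisfies the last assumption of Theorem~\ref{thm:framework}. Fix $2k$ vertices and add $s-2k$ independent uniformly random vertices to obtain a list of length $s$. With probability $1-o(1)$ its entries are distinct, and then they form a uniformly random $s$-set $S$ containing the fixed vertices.

Condition on the entries in any $d$ positions, and suppose that they form a set $D$ supported in $\cH$. Count the $m$-sets of other random positions whose entries form a member of $N_\cH(D)$. This number has expectation at least $(\delta+3\gamma/4)\binom sm$, and changing one entry alters it by at most $\binom s{m-1}$. By the bounded differences inequality it falls below $(\delta+\gamma/2)\binom sm$ with probability at most $e^{-cs}$, where $c=c(k,\gamma)>0$. Similarly, Fact~\ref{fact:ext}\ref{ext:c} shows that the entry in any given position is isolated with probability at most $e^{-cs}$. A set supported in $\cH[S]$ is also supported in $\cH$. So a union bound shows that $\cH[S]\in\ccP$ with probability at least $1-s^{-2}$.

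\smallskip
Now fix $\cG\in\ccP$, and let $V$ denote its vertex set. For a supported $d$-set $D$, the orderings of the members of $N_\cG(D)$ form a subset of $V^m$ of density at least $\delta$. By Proposition~\ref{prop:giant} this set has a component $C(D)$ of density greater than $\lambda>1/2$. There is only one such component, so $C(D)$ is invariant under permutations of the coordinates.

Let $\mathcal S_j$ be the set of orderings of supported $j$-sets. We claim that $\mathcal S_j$ is connected for every $j\le d$. This is clear for $\mathcal S_1=V$. For the step from $j$ to $j+1$, note that the extensions of one member of $\mathcal S_j$ are pairwise adjacent. Moreover, by Fact~\ref{fact:ext}\ref{ext:b} two adjacent members of $\mathcal S_j$ can be extended by the same vertex.

Any two of the sets $C(D)$ intersect. Together with the connectedness of $\mathcal S_d$ this shows that
\[
K_0=\{(D,f)\colon D\in\mathcal S_d,\ f\in C(D)\}
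\]
is a connected subset of $\mathcal S_k$. Let $K$ be the component of $\mathcal S_k$ which contains $K_0$.

\begin{claim}\label{claim:sym}
The set $K$ is invariant under all permutations of the coordinates.
\end{claim}

\begin{proof}
Such permutations map components of $\mathcal S_k$ to components. The set $K_0$ is invariant under permutations of the first $d$ and of the last $m$ coordinates. It therefore suffices to find a member of $K_0$ which stays in $K_0$ when the coordinates $d$ and $d+1$ are exchanged.

Fix $T\in\mathcal S_{d-1}$ and let $W=\Gamma(T)$. The tuples $(u,f)$ with $u\in W$ and $f\in C(T,u)$ lie in $W^{m+1}$, and there are more than $|W|s^m/2\ge|W|^{m+1}/2$ of them. Hence this set of tuples meets its image under the exchange of its first two coordinates.
\end{proof}

Let $\cF(\cG)$ consist of the edges whose orderings belong to $K$. By Claim~\ref{claim:sym} this is a tight component. It is spanning, because every vertex lies in a supported $d$-set. This proves \ref{F1}.

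Suppose that $\cF(\cG)$ has no perfect fractional matching, and apply Proposition~\ref{prop:light} to $\cF(\cG)\subseteq\cG$. Since $\deg_\cG(D)>\rho^m\binom sm$, part \ref{light:b} gives $p>\rho$. Then $\mu<1/(kp)<1/(k-1)$, so $\tau>0$ and $\bar z<1/k$. By \eqref{eq:q} the set $C(D)$ has density at most $1-\rho^m$, which contradicts \eqref{eq:lambda}. This proves \ref{F2}.

Take $e_0=(x_1,\dots,x_k)\in K$. By Claim~\ref{claim:sym} there is a path $e_0,e_1,\dots,e_r$ in $K$ with $e_r=(x_2,\dots,x_k,x_1)$. When two adjacent members of $K$ are concatenated, any $k$ consecutive terms form one of the two underlying edges. The sequence $x_1e_re_{r-1}\cdots e_1$ starts with $e_0$. Read cyclically, it is therefore a closed walk in $\cF(\cG)$ of length $rk+1$. This proves \ref{F3}.

Finally, let $\cG$ and $\cG'$ be as in \ref{F4}. By Fact~\ref{fact:ext}\ref{ext:c} the hypergraph $\cG$ has $\Omega(s^k)$ edges, so one of them avoids the vertex deleted in $\cG'$. Let $D$ be a $d$-subset of this edge. Then $D$ is supported in both hypergraphs. The two components $C(D)$ have more than $0.6s^m$ members each, and they lie in a common set of $(s+1)^m$ tuples. Hence they intersect. So $\cF(\cG)$ and $\cF(\cG')$ share an edge, and \ref{F4} holds.

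Theorem~\ref{thm:framework} now yields a tight Hamilton cycle in $\cH$.
\end{proof}

\end{document}
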